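\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\ka}{\kappa}
\newcommand{\sg}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\fZ}{{\mathfrak Z}}
\newcommand{\matr}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Distribution of the first particle: an elementary proof]
{An elementary proof of the recurrence for the distribution of the
first particle}
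\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodin and Boyarchenko proved that the law of the extreme particle of a
discrete orthogonal polynomial ensemble is governed by a rational
recurrence for $2\times2$ matrices whenever consecutive values of the
weight have a rational ratio. We give a short self-contained proof of
this theorem, and a uniform derivation of the difference and
$q$-Painlev\'e equations to which the recurrence reduces for classical
weights.

The proof consists of manipulations with finite sums over particle
configurations. It uses no orthogonal polynomials, reproducing kernels,
Fredholm or Hankel determinants, or vector bundles.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection{} This paper is about the following random point
configuration. Let $\fX=\{\pi_s\}_{s=0}^N$, $N\le\infty$, be a strictly
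monotone sequence of real numbers, possibly with a finite limit, and let
$\om$ be a positive function on $\fX$. Give each finite set
$X=\{x_1,\dots,x_n\}\subseteq\fX$ the weight
\[
W(X)=\prod_{i<j}(x_i-x_j)^2\prod_i\om(x_i).
\]
Fix an integer $k$, $1\le k\le N$, such that $Z=\sum_{|X|=k}W(X)$ is
finite; this is automatic if $\om$ has finite moments. The probability
measure $W(X)/Z$ on $k$-point sets is called a \emph{discrete orthogonal
polynomial ensemble}. Its \emph{first particle} is the point of $X$ with
the largest index. The distribution function of this particle is the
\emph{gap probability}
\begin{equation}\label{e:gap}
D_s=\operatorname{Prob}\{X\subseteq\fZ_s\}=\frac{Z_s}{Z},\qquad
\fZ_s=\{\pi_0,\dots,\pi_{s-1}\},\qquad
Z_s=\sum_{X\subseteq\fZ_s,\ |X|=k}W(X).
\end{equation}
It is zero for $s<k$ and positive for $k\le s\le N+1$.

Such probabilities describe longest increasing subsequences and passage
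times in percolation models, see \cite{J}. Their counterparts for
classical random matrix ensembles are expressed through Painlev\'e
transcendents \cite{TW}. The corresponding discrete theory is due to
Borodin and Boyarchenko \cite{BB}, and our aim is to give a simpler proof
of their main theorem.

\subsection{}\label{ss:result} The hypotheses are those of
\cite[\S1.2]{BB}:
\begin{itemize}
\item An affine map $\sg$, of slope $\eta\ne0$, sends $\pi_{s+1}$ to
$\pi_s$ for $0\le s<N$.
\item Two polynomials $d_1,d_2$ satisfy
\begin{equation}\label{e:pearson}
d_1(\pi_0)=0,\qquad
\frac{\om(\pi_{s-1})}{\om(\pi_s)}=\eta\,\frac{d_1(\pi_s)}{d_2(\pi_s)}
\quad(1\le s\le N).
\end{equation}
\end{itemize}
In particular, $\sg\ze-\pi_s=\eta(\ze-\pi_{s+1})$, and
$d_1(\pi_s)d_2(\pi_s)\ne0$ for $s\ge1$. Let
$l=\max\{\deg d_1,\deg d_2\}$, let $\la_i$ be the coefficient of $\ze^l$
in $d_i(\ze)$, and put $\ka_1=\eta^k\la_1$, $\ka_2=\eta^{-k}\la_2$.

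\begin{thm}[The Borodin--Boyarchenko recurrence]\label{t:main}
There are $2\times2$ matrices $A_s$ and matrix polynomials $M_s(\ze)$,
$k\le s\le N$, with the following properties.
\begin{enumerate}[(a)]
\item The matrix $A_s$ is nilpotent and has no zero entries. The leading
term of $M_s(\ze)$ is $\diag(\ka_1,\ka_2)\ze^l$, and $\det M_s=d_1d_2$.
Thus $\mu_s=M_s(\pi_{s+1})$ is invertible for $s<N$.
\item For $k\le s<N$, the equation
\begin{equation}\label{e:comp}
\left(I+\frac{A_s}{\sg\ze-\pi_s}\right)M_s(\ze)
=M(\ze)\left(I+\frac{A}{\ze-\pi_{s+1}}\right)
\end{equation}
has exactly one solution with $A$ nilpotent and $M$ analytic at
$\pi_{s+1}$, namely $(A,M)=(A_{s+1},M_{s+1})$. It depends rationally on
$(A_s,M_s)$: with $\nu_s=M_s'(\pi_{s+1})$,
\begin{equation}\label{e:step}
A_{s+1}=\frac{\mu_s^{-1}A_s\mu_s}{\eta\te_s},\qquad\text{where}\quad
\te_s=1+\eta^{-1}\tr\bigl(A_s\nu_s\mu_s^{-1}\bigr)\ne0.
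\end{equation}
\item For $k\le s<N$,
\begin{equation}\label{e:ratio}
\frac{D_sD_{s+2}}{D_{s+1}^2}=\te_s.
\end{equation}
\item The initial values $D_k$, $D_{k+1}$, $A_k$, $M_k$ are the explicit
expressions in the points and weights given in Proposition~\ref{p:init}.
\end{enumerate}
\end{thm}

In \cite[\S1.2]{BB} the link with $D_s$ is stated as the rationality, in
$(A_s,M_s)$ and $(A_{s+1},M_{s+1})$, of a quotient of two differences. By
\eqref{e:ratio}, that quotient is
\[
\left(\frac{D_{s+3}}{D_{s+2}}-\frac{D_{s+2}}{D_{s+1}}\right)
\left(\frac{D_{s+2}}{D_{s+1}}-\frac{D_{s+1}}{D_s}\right)^{-1}
=\frac{\te_s(\te_{s+1}-1)}{\te_s-1},
\]
and the two sides are defined for the same $s$. The more detailed
formulas of \cite[Theorem~4.2]{BB} are recovered in
Corollary~\ref{c:BB}.

For $l=1$ the recurrence becomes a pair of scalar equations. As an
example, take the Charlier weight $\om(x)=a^x/x!$ on $\{0,1,2,\dots\}$.
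Then for $s>k$
\[
\frac{D_{s-1}D_{s+1}}{D_s^2}=\frac{y_s}{s}\left(1-\frac1{h_s}\right),
\]
where $(y_s,h_s)$ solves the difference Painlev\'e IV equation
\[
h_{s-1}h_s=\frac{ay_s}{(y_s-s)^2},\qquad
y_s+y_{s+1}=2s+1+\frac{s-k}{h_s-1}+\frac a{h_s}.
\]

\subsection{} The same computation covers all eight classical families
treated in \cite[\S11]{BB}, and it shows that their orbits never meet a
vanishing denominator. The earlier work closest to ours is the
following.
\begin{itemize}
\item The original proof \cite{BB} writes $D_s$ as a Fredholm determinant
and computes the resolvent by the theory of discrete integrable operators
\cite{B1}, \cite{B2}. The relevant Riemann--Hilbert problem is solved by
orthogonal polynomials. Further arguments handle the invertibility of the
operators, the nonvanishing of the entries of $A_s$, the case $s=k$, and
sets $\fX$ with an accumulation point.
\item Arinkin and Borodin \cite{AB} identify gap probabilities, for a
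wider class of ensembles, with $\tau$-functions defined by the
determinant of cohomology. The use of the double ratio in
\eqref{e:ratio} comes from their paper. For $q$-versions see \cite{K},
\cite{DK}.
\item Selemenchuk \cite[Lemma~3.1 and \S3.1]{Se} obtains the update
formula in \eqref{e:step}, and formula \eqref{e:As} below with a ratio of
Hankel determinants. He solves the Riemann--Hilbert problem through the
cohomology of a vector bundle, constructs a section of a modified bundle
from the reproducing kernel, and applies the rank-one determinant
identity to the moment matrix. For the second Lax equation he refers to
\cite{BB}. His two formulas quickly imply \eqref{e:ratio}, so we claim no
novelty for the formulas of Theorem~\ref{t:main}, only for their proof.
\end{itemize}

\subsection{} In these proofs the Lax pair is built from the solution
$m_s(\ze)$ of a linear problem, and most of the effort goes into
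relating that solution to the probability $D_s$. We instead
\emph{define} $m_s$ as a matrix of four sums over configurations, divided
by $Z_s$. Then $D_s$ is present from the start as the normalizing
constant. It enters the Lax pair because the characteristic polynomial
$\chi_X(\ze)=\prod_{x\in X}(\ze-x)$ vanishes at $\pi_s$ on exactly those
configurations in $\fZ_{s+1}$ that do not lie in $\fZ_s$. The only
identities we need about configurations are
\begin{equation}\label{e:basic}
W(X\cup\{x\})=\om(x)\chi_X(x)^2\,W(X)\quad(x\notin X),\qquad
\chi_X(x)=0\quad(x\in X).
\end{equation}

The four sums are well known. By Heine's formula and its analogue for
$1/\chi_X$ (see \cite{SF}, \cite{BDS}, and \cite{BS} for the discrete
case) they are the entries of the Fokas--Its--Kitaev matrix \cite{FIK}.
So our $m_s$, $A_s$, $M_s$ are those of \cite{BB}, although we never use
this. Deriving a Lax equation from an equation for the Stieltjes function
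is Laguerre's method, see \cite{M}. The coordinates in \S\ref{s:P} are
those of Jimbo and Sakai \cite{JS}. None of our proofs depends on a
result from these sources.

Theorem~\ref{t:main} is proved in \S\S\ref{s:sums}--\ref{s:init}. We
introduce $m_s$ in \S\ref{s:sums}, obtain the Lax pair and part (a) in
\S\ref{s:Lax}, parts (b) and (c) in \S\ref{s:rec}, and part (d) in
\S\ref{s:init}. The Painlev\'e equations are derived in \S\ref{s:P} and
matched with the classical weights in \S\ref{s:app}.

\subsection{} We keep the notation of \cite{BB} where possible. The
entries of a matrix $B$ are $B^{ij}$, and a scalar added to a matrix
stands for a multiple of the identity $I$. We put
$W(\varnothing)=\chi_\varnothing=1$ and
\[
E=\matr0100,\qquad T(f)=I+fE,\qquad
D(\ze)=\diag\bigl(d_1(\ze),d_2(\ze)\bigr).
\]

\section{Sums over configurations}\label{s:sums}

For $k\le s\le N+1$ and $n\ge0$, define the rational functions
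\[
F^\pm_{s,n}(\ze)=\sum_{X\subseteq\fZ_s,\ |X|=n}W(X)\,\chi_X(\ze)^{\pm1},
\qquad
S_s(\ze)=\sum_{x\in\fZ_s}\frac{\om(x)}{\ze-x},
\]
where an empty sum is zero, and the matrices
\begin{equation}\label{e:ms}
m_s=\frac1{Z_s}
\matr{F^+_{s,k}}{F^-_{s,k+1}}{F^+_{s,k-1}}{F^-_{s,k}},\qquad
Y_s=m_sT(-S_s).
\end{equation}

\begin{lem}\label{l:sums}
\begin{enumerate}[(a)]
\item The matrix $\hat m_s(\ze)=m_s(\ze)\diag(\ze^{-k},\ze^k)$ tends to
$I$ as $\ze\to\infty$.
\item The matrix $Y_s$ is polynomial, and $\det Y_s=\det m_s=1$. Hence
$Y_s^{-1}$ is polynomial too.
\item For $s\le N$ we have $D_{s+1}Y_{s+1}(\pi_s)E=D_sY_s(\pi_s)E$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) This holds because $\chi_X$ is monic of degree $|X|$.

(b) The poles of $F^-_{s,n+1}$ are simple and lie in $\fZ_s$. The sets
that contribute to the residue at $x\in\fZ_s$ are $X\cup\{x\}$ with
$x\notin X$. So by \eqref{e:basic}
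\[
\Res_{\ze=x}F^-_{s,n+1}
=\sum_{X\subseteq\fZ_s\setminus\{x\},\ |X|=n}
\frac{W(X\cup\{x\})}{\chi_X(x)}
=\om(x)F^+_{s,n}(x).
\]
Thus $F^-_{s,n+1}-S_sF^+_{s,n}$ is a polynomial. Taking $n=k$ and
$n=k-1$, we see that $Y_s$ is polynomial. The polynomial
$\det Y_s=\det m_s=\det\hat m_s$ tends to $1$ at infinity, so it
equals~$1$.

(c) The product $Y_sE$ depends only on the first column of $Y_s$, which
is the first column of $m_s$. Sets containing $\pi_s$ contribute zero to
$F^+_{s+1,n}(\pi_s)$, so $F^+_{s+1,n}(\pi_s)=F^+_{s,n}(\pi_s)$. Therefore
$Z_{s+1}Y_{s+1}(\pi_s)E=Z_sY_s(\pi_s)E$, and we divide by $Z$.
\end{proof}

\section{The Lax pair}\label{s:Lax}

\subsection{} For $k\le s\le N$ the matrix $m_s$ is regular at $\pi_s$,
and we put $G_s=m_s(\pi_s)$.

\begin{thm}[Lax pair]\label{t:Lax}
Let $k\le s\le N$.
\begin{enumerate}[(a)]
\item We have
\begin{equation}\label{e:Lax1}
m_{s+1}(\ze)=\left(I+\frac{A_s}{\ze-\pi_s}\right)m_s(\ze),
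\end{equation}
where
\begin{equation}\label{e:As}
A_s=\om(\pi_s)\,\frac{D_s}{D_{s+1}}\;G_sEG_s^{-1}.
\end{equation}
\item The matrix
\begin{equation}\label{e:Lax2}
M_s(\ze)=m_s(\sg\ze)D(\ze)m_{s+1}(\ze)^{-1}
\end{equation}
is a polynomial with leading term $\diag(\ka_1,\ka_2)\ze^l$ and
determinant $d_1d_2$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By \eqref{e:ms},
\[
m_{s+1}m_s^{-1}=Y_{s+1}T(S_{s+1}-S_s)Y_s^{-1}
=Y_{s+1}Y_s^{-1}+\frac{\om(\pi_s)}{\ze-\pi_s}\,Y_{s+1}EY_s^{-1}.
\]
By Lemma~\ref{l:sums}(a),(b), this rational function tends to $I$ at
infinity and has no singularity other than a simple pole at $\pi_s$. This
gives \eqref{e:Lax1} with
$A_s=\om(\pi_s)Y_{s+1}(\pi_s)EY_s(\pi_s)^{-1}$. Now \eqref{e:As} follows
from Lemma~\ref{l:sums}(c), because $T(f)$ commutes with $E$ and so
$Y_sEY_s^{-1}=m_sEm_s^{-1}$.

(b) Again by \eqref{e:ms},
\[
M_s(\ze)=Y_s(\sg\ze)
\matr{d_1(\ze)}{d_2(\ze)S_s(\sg\ze)-d_1(\ze)S_{s+1}(\ze)}{0}{d_2(\ze)}
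Y_{s+1}(\ze)^{-1}.
\]
The upper right entry of the middle factor is
\[
-\frac{\om(\pi_0)d_1(\ze)}{\ze-\pi_0}
+\sum_{j=1}^s
\frac{\eta^{-1}\om(\pi_{j-1})d_2(\ze)-\om(\pi_j)d_1(\ze)}{\ze-\pi_j},
\]
and by \eqref{e:pearson} none of these fractions has a pole. So $M_s$ is
a polynomial with determinant $d_1d_2$. Its leading term is read off from
Lemma~\ref{l:sums}(a) and
\[
M_s(\ze)=\hat m_s(\sg\ze)\,
\diag\bigl((\sg\ze/\ze)^kd_1(\ze),\ (\sg\ze/\ze)^{-k}d_2(\ze)\bigr)\,
\hat m_{s+1}(\ze)^{-1}.\qedhere
\]
\end{proof}

\subsection{} Formula \eqref{e:As} shows that $A_s$ is nilpotent. Since
$\det G_s=1$, its entries are
\begin{equation}\label{e:entries}
A_s=\matr{p_s}{q_s}{r_s}{-p_s}
=\om(\pi_s)\frac{D_s}{D_{s+1}}
\matr{-G_s^{11}G_s^{21}}{(G_s^{11})^2}{-(G_s^{21})^2}{G_s^{11}G_s^{21}}.
\end{equation}
All the differences $\pi_s-x$, $x\in\fZ_s$, have the same sign. Hence
each of $G_s^{11}$, $G_s^{21}$ is a nonempty sum of nonzero terms of one
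sign. It follows that $p_s\ne0$, $q_s>0$ and $r_s<0$. This proves
Theorem~\ref{t:main}(a).

\section{Compatibility condition and recurrence for gap
probabilities}\label{s:rec}

\subsection{} Fix $k\le s<N$. We compute $\mu_s^{-1}A_s\mu_s$ in two
ways. The first gives part (b) of Theorem~\ref{t:main}, and comparison
with the second gives part (c).

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
For $(A,M)=(A_{s+1},M_{s+1})$, both sides of \eqref{e:comp} equal
$m_{s+1}(\sg\ze)D(\ze)m_{s+1}(\ze)^{-1}$, by \eqref{e:Lax1} and
\eqref{e:Lax2}.

Now let $(A,M)$ be any solution with $A^2=0$ and $M$ analytic at
$\pi_{s+1}$. Put $B=\eta^{-1}A_s$ and $u=\ze-\pi_{s+1}$. Then
\begin{equation}\label{e:Mnext}
M(\ze)=(I+B/u)\,M_s(\ze)\,(I-A/u),\qquad
M_s(\ze)=\mu_s+\nu_su+O(u^2).
\end{equation}
The coefficient of $u^{-1}$ in $M$ is zero, that is,
\begin{equation}\label{e:res}
\mu_sA=B(\mu_s-\nu_sA).
\end{equation}
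As $B$ has rank one, $BCB=\tr(BC)B$ for every matrix $C$. Multiplying
\eqref{e:res} on the left by $B\nu_s\mu_s^{-1}$ therefore gives
\[
B\nu_sA=(\te_s-1)B(\mu_s-\nu_sA)=(\te_s-1)\mu_sA,
\]
and \eqref{e:res} becomes $\te_s\mu_sA=B\mu_s$. The right side is not
zero. So $\te_s\ne0$, and $A$ is given by \eqref{e:step}. Then
\eqref{e:Mnext} determines $M$, rationally in $(A_s,M_s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
By \eqref{e:Lax2} and \eqref{e:pearson},
\begin{equation}\label{e:mu}
\mu_s=G_sD(\pi_{s+1})G_{s+1}^{-1},\qquad
\om(\pi_s)\,D(\pi_{s+1})^{-1}ED(\pi_{s+1})=\eta\,\om(\pi_{s+1})E.
\end{equation}
Using \eqref{e:As} first for $s$ and then for $s+1$, we get
\[
\mu_s^{-1}A_s\mu_s
=\eta\,\om(\pi_{s+1})\frac{D_s}{D_{s+1}}\,G_{s+1}EG_{s+1}^{-1}
=\eta\,\frac{D_sD_{s+2}}{D_{s+1}^2}\,A_{s+1}.
\]
By \eqref{e:step} the left side is $\eta\te_sA_{s+1}$, and
$A_{s+1}\ne0$.
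\end{proof}

\subsection{} Here is the recurrence in the form given in
\cite[Theorem~4.2]{BB}.

\begin{cor}\label{c:BB}
Let $k\le s<N$ and
$u_s=q_s^{-1}\det\mu_s\cdot\tr(A_s\nu_s\mu_s^{-1})$. Then
\[
G_{s+1}^{11}
=\frac{\mu_s^{22}+(p_s/q_s)\mu_s^{12}}{d_2(\pi_{s+1})}\,G_s^{11},\qquad
\frac{D_{s+2}}{D_{s+1}}-\frac{D_{s+1}}{D_s}
=\frac{\om(\pi_s)\,u_s\,(G_s^{11})^2}
{\eta\,d_1(\pi_{s+1})d_2(\pi_{s+1})}.
\]
\end{cor}

\begin{proof}
By \eqref{e:entries}, $G_s^{21}=-(p_s/q_s)G_s^{11}$ and
$D_{s+1}/D_s=\om(\pi_s)(G_s^{11})^2/q_s$. So the first formula is the
$(1,1)$ entry of $G_{s+1}=\mu_s^{-1}G_sD(\pi_{s+1})$, see \eqref{e:mu}.
Both sides of the second equal $(\te_s-1)D_{s+1}/D_s$.
\end{proof}

\begin{rem}
If $d_1,d_2$ are only entire, as \cite[\S\S3--5]{BB} allows, the same
proofs apply, with $M_s$ entire and no assertion about its leading term.
Positivity and monotonicity served only to show that $Z_s$ and the
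individual entries of $A_s$ are nonzero. Since $A_s\ne0$ is clear from
\eqref{e:As}, parts (b) and (c) also hold, with $Z_s$ in place of $D_s$,
for distinct complex points and nonzero complex weights as long as the
$Z_s$ involved do not vanish. This is the setting of \cite[\S3]{Se}.
\end{rem}

\section{Initial conditions}\label{s:init}

Definition \eqref{e:ms} includes the case $s=k$, so it only remains to
write it out. Put
\[
\chi=\chi_{\fZ_k},\qquad
\varphi(\ze)=\sum_{x\in\fZ_k}\frac{1}{\om(x)\chi'(x)^2(\ze-x)}.
\]

\begin{prop}\label{p:init}
We have
\begin{gather*}
D_k=\frac{W(\fZ_k)}Z,\qquad
D_{k+1}=\frac1Z\sum_{x\in\fZ_{k+1}}W(\fZ_{k+1}\setminus\{x\}),\qquad
m_k=\matr{\chi}{0}{\chi\varphi}{1/\chi},\\
A_k=\om(\pi_k)\chi(\pi_k)^2\frac{D_k}{D_{k+1}}
\matr{-\varphi(\pi_k)}{1}{-\varphi(\pi_k)^2}{\varphi(\pi_k)},\\
M_k(\ze)=m_k(\sg\ze)D(\ze)m_k(\ze)^{-1}
\left(I-\frac{A_k}{\ze-\pi_k}\right).
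\end{gather*}
\end{prop}

\begin{proof}
The first two formulas are \eqref{e:gap}. The set $\fZ_k$ has one subset
of size $k$ and none of size $k+1$. Its subsets of size $k-1$ are
$X=\fZ_k\setminus\{x\}$, for which $\chi_X=\chi/(\ze-x)$ and, by
\eqref{e:basic}, $W(X)=Z_k/(\om(x)\chi'(x)^2)$. This gives $m_k$. Then
$A_k$ comes from \eqref{e:entries}, and $M_k$ from \eqref{e:Lax1} and
\eqref{e:Lax2}.
\end{proof}

The proof of Theorem~\ref{t:main} is complete.

\section{The difference and $q$-Painlev\'e equations}\label{s:P}

\subsection{} In this section $l=1$ and $k<N$. Note that $\ka_1\ne0$,
because $d_1(\pi_0)=0\ne d_1(\pi_1)$. We assume that
\[
\rho=\frac{\ka_2}{\eta\ka_1}\ne1,
\]
which is true for all the weights of \S\ref{s:app}. Write
\[
M_s(\ze)=\matr{\ka_1\ze+\al_s}{\be_s}{\ga_s}{\ka_2\ze+\de_s},\qquad
h_s=-\frac{\be_s}{q_s},\qquad
L_s(\ze)=(\ze-\pi_s)\,m_s(\sg\ze)D(\ze)m_s(\ze)^{-1}.
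\]
The Lax pair gives two factorizations,
\begin{equation}\label{e:fact}
L_s(\ze)=M_s(\ze)(\ze-\pi_s+A_s),\qquad
\eta L_{s+1}(\ze)=(\sg\ze-\pi_s+A_s)M_s(\ze),
\end{equation}
whose $(1,2)$ entries are
\begin{equation}\label{e:L12}
\begin{aligned}
L_s^{12}(\ze)&=q_s\bigl[\ka_1\ze+\al_s-h_s(\ze-\pi_s-p_s)\bigr],\\
\eta L_{s+1}^{12}(\ze)
&=q_s\bigl[\ka_2\ze+\de_s-h_s(\sg\ze-\pi_s+p_s)\bigr].
\end{aligned}
\end{equation}
So the coefficient $c_s$ of $\ze$ in $L_s^{12}$ satisfies
\begin{equation}\label{e:slope}
c_s=q_s(\ka_1-h_s),\qquad \eta c_{s+1}=q_s(\ka_2-\eta h_s).
\end{equation}
Since $m_k$ is lower triangular, $c_k=0$. By \eqref{e:slope},
$c_{s+1}-c_s=\ka_1(\rho-1)q_s$, and hence
\begin{equation}\label{e:cs}
c_s=\ka_1(\rho-1)(q_k+\dots+q_{s-1}).
\end{equation}
All $q_j$ are positive, so $c_s\ne0$ for $s>k$. For these $s$ we define
$y_s$ by $L_s^{12}(\ze)=c_s(\ze-y_s)$.

\subsection{} After an affine change of variable, and multiplication of
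$d_1,d_2$ by a common constant, we are in one of the cases (b), (c) of
the next theorem.

\begin{thm}[Scalar form of the recurrence]\label{t:P}
\begin{enumerate}[(a)]
\item For $k<s\le N$,
\begin{gather}
\frac{D_{s-1}D_{s+1}}{D_s^2}
=\frac{(h_s-\ka_1)(\eta h_{s-1}-\ka_2)(y_s-\pi_s)^2}
{d_1(\pi_s)d_2(\pi_s)},\label{e:Pgap}\\
\eta h_{s-1}h_s=\frac{d_1(y_s)d_2(y_s)}{(y_s-\pi_s)^2}.\label{e:P1}
\end{gather}
\item If $\pi_s=s$, $\sg\ze=\ze-1$, $d_1(\ze)=\ze$ and
$d_2(\ze)=\xi\ze+\tau$, then for $k<s<N$
\begin{equation}\label{e:P2d}
y_s+y_{s+1}=\frac{(s-k)h_s}{h_s-1}+\frac{(s+k+1)h_s+\tau}{h_s-\xi}.
\end{equation}
\item If $\sg\ze=\eta\ze$, then for $k<s<N$
\begin{equation}\label{e:P2q}
y_sy_{s+1}=\frac{(\pi_sh_s+d_1(0))(\pi_sh_s+d_2(0))}
{(h_s-\ka_1)(\eta h_s-\ka_2)}.
\end{equation}
\item The initial values are $h_k=\ka_1$ and
\[
y_{k+1}=\frac{\eta^{-k}d_2(0)+\ka_2(\pi_k-\pi_0+p_k)
+\ka_1(\pi_k-\sg(0)-p_k)}{\eta\ka_1-\ka_2}.
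\]
\end{enumerate}
None of the denominators vanishes.
\end{thm}

\begin{proof}
By \eqref{e:slope} and \eqref{e:cs}, $h_s\ne\ka_1$ for $s>k$, and
$\eta h_s\ne\ka_2$ for $k\le s<N$.

(a) It is convenient to prove \eqref{e:Pgap} with $s+1$ in place of $s$.
The second row of $A_s$ is $-p_s/q_s$ times the first, whence
\[
q_s\det\mu_s\cdot(\mu_s^{-1}A_s\mu_s)^{12}
=(p_s\mu_s^{12}+q_s\mu_s^{22})^2=\bigl((A_s\mu_s)^{12}\bigr)^2.
\]
Here $\mu_s^{-1}A_s\mu_s=\eta\te_sA_{s+1}$ by \eqref{e:step}, and
$A_s\mu_s=\eta L_{s+1}(\pi_{s+1})$ by \eqref{e:fact}. Therefore
\[
\te_s\det\mu_s=\frac{c_{s+1}}{q_{s+1}}\cdot\frac{\eta c_{s+1}}{q_s}
\cdot(y_{s+1}-\pi_{s+1})^2.
\]
With \eqref{e:slope} and \eqref{e:ratio} this gives \eqref{e:Pgap}. In
particular $y_s\ne\pi_s$ for all $s>k$.

Since $A_s$ and $A_{s-1}$ are nilpotent, \eqref{e:fact} implies
\[
L_s\cdot(\ze-\pi_s-A_s)=(\ze-\pi_s)^2M_s,\qquad
(\ze-\pi_s-\eta^{-1}A_{s-1})\cdot L_s=(\ze-\pi_s)^2M_{s-1}.
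\]
At $\ze=y_s$, where $L_s^{12}$ vanishes, the $(1,2)$ entries of these
identities read
\[
L_s^{11}(y_s)=h_s(y_s-\pi_s)^2,\qquad
L_s^{22}(y_s)=\eta h_{s-1}(y_s-\pi_s)^2.
\]
The product of the two is
$\det L_s(y_s)=(y_s-\pi_s)^2d_1(y_s)d_2(y_s)$, which proves
\eqref{e:P1}.

For the remaining parts, equate the two lines of \eqref{e:L12} to zero:
\begin{equation}\label{e:lin}
\begin{aligned}
(h_s-\ka_1)\,y_s&=\al_s+h_s(\pi_s+p_s)&&(k<s\le N),\\
(\eta h_s-\ka_2)\,y_{s+1}&=\de_s+h_s(\pi_s-\sg(0)-p_s)&&(k\le s<N).
\end{aligned}
\end{equation}

(b) Write $\hat m_s=I+U/\ze+O(\ze^{-2})$ and $\Lambda=\diag(1,\xi)$. As
$\ze\to\infty$,
\[
m_s(\ze-1)D(\ze)m_s(\ze)^{-1}
=\Lambda\ze+\diag(-k,\tau+\xi k)+U\Lambda-\Lambda U+O(\ze^{-1}).
\]
The left side is $M_s(\ze)(I+A_s/(\ze-s))$, and $U\Lambda-\Lambda U$ has
zero diagonal. Comparing constant terms on the diagonal gives
$\al_s=-(p_s+k)$ and $\de_s=\tau+\xi(p_s+k)$. Then \eqref{e:lin} becomes
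\[
y_s=(p_s+k)+\frac{(s-k)h_s}{h_s-1},\qquad
y_{s+1}=-(p_s+k)+\frac{(s+k+1)h_s+\tau}{h_s-\xi},
\]
and we add the two equations.

(c) The fixed point $0$ of $\sg$ does not belong to $\fX$. The right
sides of \eqref{e:lin} are the diagonal entries of
$C=M_s(0)+h_s(\pi_s+A_s)$, and $C^{12}=\be_s+h_sq_s=0$. So their product
is $\det C$. By \eqref{e:fact} and the definition of $L_s$,
\[
C\cdot(\pi_s-A_s)=\pi_s^2h_s-L_s(0)
=\pi_s\,m_s(0)\bigl(\pi_sh_s+D(0)\bigr)m_s(0)^{-1}.
\]
Since $\det(\pi_s-A_s)=\pi_s^2$, we get $\det C=\det(\pi_sh_s+D(0))$.
This is \eqref{e:P2q}.

(d) From $c_k=0$ we get $h_k=\ka_1$. By Proposition~\ref{p:init},
\[
L_k^{22}(\ze)=(\ze-\pi_k)\,d_2(\ze)\,\chi(\ze)/\chi(\sg\ze)
=\eta^{-k}(\ze-\pi_0)d_2(\ze).
\]
Comparing the coefficient of $\ze$ with \eqref{e:fact} gives
$\de_k=\eta^{-k}d_2(0)+\ka_2(\pi_k-\pi_0+p_k)$. Substitute this into the
second line of \eqref{e:lin}.
\end{proof}

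\subsection{} For the classical weights we shall have $\rho<1$ and
$\ka_1\ne\ka_2$. Under these conditions the scalar equations can always
be iterated, and they lose no information about the matrices.

\begin{prop}\label{p:equiv}
Assume that $\rho<1$.
\begin{enumerate}[(a)]
\item Equation \eqref{e:P1}, together with \eqref{e:P2d} or
\eqref{e:P2q}, determines all $y_s,h_s$ from $h_k,y_{k+1}$. The one
exception is the case $\sg\ze=\eta\ze$, $d_1(0)=d_2(0)$, in which all
$y_s$ are zero and \eqref{e:P1} alone determines the $h_s$.
\item If also $\ka_1\ne\ka_2$, then $(A_s,M_s)$, $k<s<N$, is recovered
rationally from these two sequences and $q_k$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{e:slope} and \eqref{e:cs},
$h_s/\ka_1=1+(1-\rho)(q_k+\dots+q_{s-1})/q_s\ge1$. So no $h_s$ is zero,
and \eqref{e:P1} can be solved for $h_s$. To solve \eqref{e:P2q} for
$y_{s+1}$ we need $y_s\ne0$. When $\sg\ze=\eta\ze$,
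\[
-c_sy_s=L_s^{12}(0)
=\pi_s\bigl(d_1(0)-d_2(0)\bigr)\,m_s^{11}(0)\,m_s^{12}(0).
\]
Here $\fX$ is a monotone geometric progression with at least three
terms, so it lies on one side of $0$. Thus for $s>k$ each of
$m_s^{11}(0)$, $m_s^{12}(0)$ is a nonempty sum of nonzero terms of one
sign. Hence $y_s=0$ if and only if $d_1(0)=d_2(0)$.

(b) Equations \eqref{e:slope} give $q_s/q_{s-1}$, hence $q_s$ and
$\be_s=-h_sq_s\ne0$. Equations \eqref{e:lin} give $\al_s+h_sp_s$ and
$\de_s-h_sp_s$, and the coefficient of $\ze$ in $\det M_s=d_1d_2$ gives
$\ka_2\al_s+\ka_1\de_s$. From these we find $(\ka_2-\ka_1)h_sp_s$, and so
$p_s,\al_s,\de_s$. Finally, $r_s=-p_s^2/q_s$, and $\ga_s$ is found from
$\det M_s(0)=d_1(0)d_2(0)$.
\end{proof}

\section{Applications: classical weights}\label{s:app}

\subsection{The eight families} The table lists the data, taken from
\cite[\S7.2]{BB}, of the families treated in \cite[\S11]{BB}. The
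parameters satisfy $0<q<1$, $0<c<1$ and $a,\be,p>0$. In addition, $p<1$
for Krawtchouk and $a,b<q^{-1}$ for little $q$-Jacobi.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|c}
\text{family}&\pi_s&d_1(\ze)&d_2(\ze)&\rho\\ \hline
\text{Charlier}&s&\ze&a&0\\
\text{Meixner}&s&\ze&c(\ze+\be-1)&c\\
\text{Krawtchouk}&s&\ze&\frac p{p-1}(\ze-N-1)&\frac p{p-1}\\
\text{little $q$-Jacobi}&q^s&\ze-1&a(b\ze-1)&abq^{2k+1}\\
\text{$q$-Krawtchouk}&q^{-s}&p(\ze-1)&q^{-N}-q\ze&-q^{-2k}/p\\
\text{little $q$-Laguerre}&q^s&\ze-1&-a&0\\
\text{$q$-Charlier}&q^{-s}&\ze-1&a&0\\
\text{alternative $q$-Charlier}&q^s&\ze-1&-a\ze/q&-aq^{2k}
\end{array}
\]
In every row $\rho<1$ and $\ka_2/\ka_1=\eta\rho<1$. So
Theorem~\ref{t:P} and Proposition~\ref{p:equiv} apply for all admissible
parameters. It remains to put the equations in standard form.

\subsection{Meixner, Krawtchouk and Charlier weights} If $\xi\ne0$, put
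$f_s=y_s$ and $g_s=-1/h_s$. Then \eqref{e:P2d} and \eqref{e:P1} read
\[
f_s+f_{s+1}=-\frac\tau\xi+\frac{s-k}{1+g_s}
+\frac{s+k+1+\tau/\xi}{1+\xi g_s},\qquad
g_sg_{s+1}=\frac{(f_{s+1}-s-1)^2}{\xi f_{s+1}(f_{s+1}+\tau/\xi)}.
\]
This is the equation dPV of \cite[\S7]{Sak} with
$(a_0,\dots,a_4)=(s+k+1+\tau/\xi,\,s-k,\,-s,\,-\tau/\xi,\,0)$.
If $\xi=0$, put $f_s=h_s$ and $g_s=y_{s+1}$. Then
\[
f_sf_{s+1}=\frac{\tau g_s}{(g_s-s-1)^2},\qquad
g_s+g_{s+1}=\frac\tau{f_{s+1}}-\frac{s+1-k}{1-f_{s+1}}+2s+3.
\]
This is dPIV with $(a_0,\dots,a_3)=(-s-2,\,k+1,\,-k,\,s+2)$. The
parameters are labelled as in \cite[Remark~9.4]{BB}. Their values differ
from the ones there because \cite[\S9]{BB} uses other coordinates on the
same matrices.

\subsection{Weights on $q$-lattices} Put $t=\pi_s$ and
$z_s=1/(\eta h_s)$. Write $y,z$ for $y_s,z_s$, and let a bar denote the
shift $s\mapsto s-1$, that is, $t\mapsto\eta t$. Then \eqref{e:P2q} and
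\eqref{e:P1} read
\begin{equation}\label{e:qP}
y\bar y=\frac{\eta\,(t+d_1(0)\bar z)(t+d_2(0)\bar z)}
{(1-\eta\ka_1\bar z)(1-\ka_2\bar z)},\qquad
z\bar z=\frac{(y-t)^2}{\eta\,d_1(y)d_2(y)}.
\end{equation}
For little $q$-Jacobi with $b\ne0$ and for $q$-Krawtchouk, $d_1$ and
$d_2$ have nonzero roots $a_3$ and $a_4$, and \eqref{e:qP} is the $q$-PVI
system of \cite{JS},
\[
\frac{y\bar y}{a_3a_4}
=\frac{(\bar z-tb_1)(\bar z-tb_2)}{(\bar z-b_3)(\bar z-b_4)},\qquad
\frac{z\bar z}{b_3b_4}=\frac{(y-ta_1)(y-ta_2)}{(y-a_3)(y-a_4)},
\]
with $a_1=a_2=1$, $b_1=-1/d_1(0)$, $b_2=-1/d_2(0)$, $b_3=1/(\eta\ka_1)$
and $b_4=1/\ka_2$. For little $q$-Laguerre and $q$-Charlier, $d_2$ is
constant and $\ka_2=0$. Then \eqref{e:qP} is the degeneration of $q$-PVI
in \cite[Theorem~10.6]{BB}.

For alternative $q$-Charlier, no Painlev\'e form was found in \cite{BB}.
In this case $d_2(0)=0$, and \eqref{e:qP} is the degeneration
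$a_4\to0$, $b_2\to\infty$ of $q$-PVI in which $a_4b_2=1/\la_2$ stays
fixed.

\end{document}
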